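\documentclass[11pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}

\title{Integrability of cosmological scalar fields:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maciejewski, Przybylska, Stachowiak and Szyd{\l}owski showed that a Friedmann
universe with a massive, conformally coupled scalar field is integrable in just
four cases, and that the minimally coupled model is generically non-integrable.
We give a short proof of both statements. It uses the monodromy of one linear
equation and two local calculations at infinity. Differential Galois theory,
the classification of quartic potentials and computer algebra are not needed.
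For the conformal coupling we also obtain somewhat more: meromorphic first
integrals are excluded for every curvature, and the zero-energy level is
settled whenever the curvature is non-zero.
\end{abstract}

\section{Introduction}

In conformal time $t$, the Friedmann-Robertson-Walker metric reads
\[
 \ud s^2=a(t)^2\Big[-\ud t^2+\frac{\ud r^2}{1-kr^2}+r^2\ud\Omega^2\Big].
\]
If the universe contains a homogeneous real scalar field, then this field and
the scale factor $a$ form a Hamiltonian system with two degrees of freedom.
The Einstein equations select its zero-energy level, and the other levels
describe the same universe with radiation added. It is therefore natural to ask
for an additional first integral on one level at a time.

This question was studied in \cite{MPSS} for the minimal and the conformal
coupling of the field to gravity. For the first, integrability was shown to
require special values of the ratio of the squared mass to the cosmological
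constant. For the second, the systems integrable at generic energy were shown
to be the four families singled out by the Painlev\'e test \cite{GDR,HV}, two
of which require $k=0$.

The proof in \cite{MPSS} rests on the Morales-Ramis theory \cite{Morales}. Its
minimal part uses Kovacic's algorithm, Kimura's theorem and the list of solvable
Lam\'e equations. Its conformal part uses the classification of homogeneous
quartic potentials \cite{MP}, the results of Boucher and Weil \cite{BW}, and a
passage to the highest-degree part of the potential. That passage is limited to
rational integrals, and its proof is deferred there.

Parts of the problem have been treated by other authors. Coelho, Skea and
Stuchi \cite{CSS} dealt with the conformal model for $k\ne0$ by Kovacic's
algorithm. For $k=0$, analytic integrals were studied in \cite{LMV}, and a
theorem of Combot \cite{Combot}, proved with higher variational equations,
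covers the parameters of our Section~\ref{sec:A1}. Simon \cite{Simon} looked for
shorter proofs by means of higher variational equations, and obtained
sufficient conditions supported by numerical evidence. Butler \cite{Butler}
excluded real-analytic integrals for $k\neq0$ under sign conditions on the
parameters.

Here we derive all the non-integrability theorems of \cite{MPSS} directly.
Apart from basic facts about linear equations and Riemann surfaces, we use two
classical results: the list of finite M\"obius groups and the Poincar\'e-Dulac
theorem. Two observations keep the proof short. First, for $k\ne0$ the linear
obstruction at generic energy can be read off at zero energy, where it comes
from a single logarithm. Second, for $k=0$ the potentials which pass the linear
test need not be listed and examined one by one. A single resonance condition
gives a quadratic equation, and its roots are the two additional families.

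Several ingredients are borrowed. The use of the lowest-order part of an
integral, and of finite symmetries, goes back to Ziglin \cite{Ziglin}, and the
reduction to a hypergeometric equation to Yoshida \cite{Yoshida}. The use of
non-linear terms is an elementary form of the idea of \cite{MRS}. Relation
\eqref{relation} is a case of the one in \cite{MP}, and the way we solve it for
$k\ne0$ is taken from the zero-energy analysis in \cite{MPSS}. The resonance
condition is that of the weak Painlev\'e test \cite{GDR}; what we add is a proof
that it is necessary for integrability.

Section~\ref{sec:setup} brings both models to a common form, and
Section~\ref{sec:theory} proves two lemmas about it. They are applied to the
minimal coupling in Section~\ref{sec:min} and, independently, to the conformal
one in Section~\ref{sec:conf}. The resulting theorems are collected in
Section~\ref{sec:concl}.

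\section{Setup of the two systems}
\label{sec:setup}

All variables and parameters are complex, and the mass $m$ is non-zero
throughout. We call a system \emph{integrable on the level} $H=E$ if this
hypersurface carries a non-constant meromorphic first integral. The levels of
both Hamiltonians below are irreducible, so such an integral is non-constant on
every open subset. A meromorphic integral on the whole phase space, independent
of $H$, makes the system integrable on infinitely many levels.

\subsection{Minimal coupling}

The Hamiltonian derived in \cite{MPSS} is
\begin{equation}\label{Hmin}
 H=\frac12\Big(-p_a^2+\frac{p_\phi^2}{a^2}\Big)-ka^2+\Lambda a^4+m^2\phi^2a^4 .
\end{equation}
Write $x=a$ and $s=\phi$. On the invariant plane $s=\dot s=0$ we have
\begin{equation}\label{curve}
 \dot x^2=P:=2e-\kappa x^2-\tfrac12\rho x^4,
\end{equation}
and the normal variational equation is
\begin{equation}\label{nve}
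 \frac{\ud}{\ud t}\big(x^2\dot s\big)+\gamma x^4s=0,
\end{equation}
where
\begin{equation}\label{mindata}
 e=-E,\qquad \kappa=2k,\qquad \rho=-4\Lambda,\qquad \gamma=2m^2 .
\end{equation}

\subsection{Conformal coupling}

In this case
\begin{equation}\label{Hconf}
 H=\tfrac12(p_2^2-p_1^2)+\tfrac12k(q_2^2-q_1^2)+\tfrac12m^2q_1^2q_2^2
   +\tfrac14(\Lambda q_1^4+\lambda q_2^4).
\end{equation}
Put $q_1=x/m$, $q_2=iy/m$, $A=-\Lambda/m^2$ and $B=-\lambda/m^2$. The equations
of motion become $\ddot x=-V_x$, $\ddot y=-V_y$, with
\[
 V=\tfrac12k(x^2+y^2)+W,\qquad W=\tfrac14(Ax^4+2x^2y^2+By^4),
\]
and the energy $\frac12(\dot x^2+\dot y^2)+V$ equals $e=-m^2E$. Exchanging $x$
and $y$ exchanges $A$ and $B$.

Suppose that $n_1^2+n_2^2=1$ and $\nabla W(n)=\rho n$. After a rotation taking
$n$ to $(1,0)$ we have
\[
 W=\tfrac14\rho x^4+\tfrac12(\rho+\gamma)x^2y^2+O(y^3),\qquad
 \gamma=\Delta W(n)-4\rho .
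\]
The motion on the line $y=0$ obeys \eqref{curve} with $\kappa=k$. For $s=y/x$ we
have $\frac{\ud}{\ud t}(x^2\dot s)=x\ddot y-y\ddot x$, so the variational
equation is again \eqref{nve}.

The two axes are such lines, with
\begin{equation}\label{axes}
 (\rho_1,\gamma_1)=(A,1-A),\qquad (\rho_2,\gamma_2)=(B,1-B).
\end{equation}
If $A+B\ne2$, a third one is given by
$(n_1^2,n_2^2)=(1-B,1-A)/(2-A-B)$. For it
$\rho_3=An_1^2+n_2^2=n_1^2+Bn_2^2$ and $\Delta W(n)=6\rho_3-2$, that is,
\begin{equation}\label{third}
 \rho_3=\frac{1-AB}{2-A-B},\qquad \gamma_3=-\frac{2(1-A)(1-B)}{2-A-B}.
\end{equation}

\section{Monodromy obstructions to integrability}
\label{sec:theory}

\subsection{The lowest-order part of an integral}

Consider any of the above solutions, with $(\kappa,e)\neq(0,0)$. We take $x$ as
the independent variable on nearby orbits and put
\[
 \delta=x\frac{\ud}{\ud x},\qquad w=\delta s,\qquad z=x^N,\qquad
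 N=\begin{cases}4&\text{if }\kappa=0,\\ 2&\text{if }\kappa\ne0.\end{cases}
\]
Then $P$ is a polynomial in $z$; let $D=\{z\in\C: zP\ne0\}$.

The energy equation expresses $\dot x^2$ as a rational function of $(z,s,w)$,
equal to $P$ when $s=w=0$. So a point $(z,s,w)$ near $D\times\{0\}$ corresponds
to $2N$ points of the level. They are permuted transitively by the symmetries
$(x,s,t)\mapsto(\omega x,s,\pm\omega t)$, where $\omega^N=1$. Hence the orbits
satisfy a system
\begin{equation}\label{reduced}
 \frac{\ud}{\ud z}(s,w)=X(z,s,w),
\end{equation}
where $X$ is rational, holomorphic near $D\times\{0\}$, and zero on it. Its
linearisation is \eqref{nve}, written in the variable $z$.

A non-constant meromorphic integral on the level has $2N$ values over each
point $(z,s,w)$. Their elementary symmetric functions cannot all be constant.
Thus \eqref{reduced} has a non-constant first integral $F$, meromorphic near
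$D\times\{0\}$, and rational if the original integral is rational.

Fix any $z_0\in D$, and any holomorphic coordinates $\xi=(\xi_1,\xi_2)$ on the
plane $z=z_0$, centred at $s=w=0$. Continuing the solutions of \eqref{reduced}
along a loop in $D$ gives a germ $h:(\C^2,0)\to(\C^2,0)$, called a
\emph{holonomy map}. The linear parts of these maps form the monodromy group $G$
of \eqref{nve} in the $z$-plane.

\begin{lemma}\label{lem:lead}
If the system is integrable on the given level, then there is a non-constant
homogeneous rational function $f(\xi)$ such that
\begin{enumerate}
\item[(i)] $f$ is invariant under $G$;
\item[(ii)] whenever a holonomy map has the form
$h(\xi)=\xi+Z(\xi)+O(|\xi|^{j+1})$, with $Z$ homogeneous of degree $j\ge2$, we
have $Z_1\,\partial f/\partial\xi_1+Z_2\,\partial f/\partial\xi_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In flow-box coordinates $F$ does not depend on $z$. So it restricts to a
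non-constant meromorphic germ $F(\xi)$, and $F\circ h=F$ for every holonomy map.
Define $d$ and $f\ne0$ by
\[
 F_\varepsilon(\xi):=\varepsilon^{-d}F(\varepsilon\xi)=f(\xi)+O(\varepsilon).
\]
If $f$ is constant, replace $F$ by $F-f$; this makes $d>0$, and the new $f$
non-constant. With $h_\varepsilon(\xi)=h(\varepsilon\xi)/\varepsilon$ we have
$F_\varepsilon\circ h_\varepsilon-F_\varepsilon=0$, and for generic $\xi$ both
terms are holomorphic at $\varepsilon=0$. The constant term of this identity is
(i). Under the assumption of (ii) we have
$h_\varepsilon=\xi+\varepsilon^{j-1}Z+\cdots$, and the coefficient of
$\varepsilon^{j-1}$ gives (ii).
\end{proof}

The function $f$ is a product of integer powers of linear forms, and $G$
permutes their kernels. So integrability implies that $G$ has a \emph{finite
orbit} on the projective line of solutions of \eqref{nve}.

\subsection{The variational equation}

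By \eqref{curve}, equation \eqref{nve} is
\begin{equation}\label{nve2}
 \Big[2e\,\delta(\delta+1)-\kappa x^2\delta(\delta+2)
 -x^4\big(\tfrac12\rho\,\delta(\delta+3)-\gamma\big)\Big]s=0 .
\end{equation}
For $\rho\ne0$ it is Fuchsian, and we put
\[
 \nu=\sqrt{9+8\gamma/\rho},\qquad \operatorname{Re}\nu\ge0 .
\]
The exponents with respect to $z$ are
\[
\begin{array}{ll}
 0,\ -1/N &\text{at } z=0, \text{ if } e\ne0,\\[2pt]
 0,\ 1/2  &\text{at a simple non-zero root of } P,\\[2pt]
 (3\pm\nu)/(2N)\quad &\text{at } z=\infty, \text{ if } \rho\ne0 .
\end{array}
\]
If $e=0$ and $\kappa\neq0$, the exponents at $z=0$ are $0$ and $-1$, and
\eqref{nve2} has the solutions
\begin{equation}\label{log}
 1+\cdots,\qquad x^{-2}+\frac{\rho+\gamma}{2\kappa}\log x+\cdots .
\end{equation}
Unless $\rho+\gamma=0$, the local monodromy is then unipotent and different from
the identity. The only finite orbit of such a matrix is its fixed line.

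Let
\[
 \cN=\big(\N\cup\tfrac43\N\big)\setminus4\N
 =\big\{1,\tfrac43,2,\tfrac83,3,5,\tfrac{16}3,6,\dots\big\}.
\]
These are the $\nu>0$ for which $\exp(i\pi\nu/2)$ has order 2, 3 or 4. They
correspond to the entries of degree four in the Morales-Ramis table
\cite{Morales}.

\begin{lemma}\label{lem:lin}
Let $\rho\ne0$.
\begin{enumerate}
\item[(a)] If exactly one of $\kappa$, $e$ is zero and $G$ has an invariant
line, then $\nu$ is an odd integer.
\item[(b)] If $\kappa=0$, $e\ne0$ and $G$ has a finite orbit, then $\nu\in\cN$.
\item[(c)] If $\kappa\ne0$ and $G$ has a finite orbit either for $e=0$ or for
infinitely many $e$, then $\nu$ is an odd integer.
\end{enumerate}
\end{lemma}

\begin{proof}
A M\"obius group which preserves a finite set of at least three points is
finite. A finite M\"obius group is cyclic, dihedral, or one of $A_4$, $S_4$,
$A_5$. Consequently, if $G$ has a finite orbit, then either it has an orbit of
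one or two points, or it acts as $A_4$, $S_4$ or $A_5$ and has an orbit of 4, 6
or 12 points, respectively.

(a) There are three singular points: $0$, one non-zero root of $P$, and
$\infty$. Their monodromies satisfy $g_0g_1g_\infty=1$, and the eigenvalues of
$g_0$ and $g_1$ are $N$-th roots of unity. So the eigenvalue
$\exp(i\pi(3\pm\nu)/N)$ of $g_\infty$ on the invariant line is an $N$-th root of
unity, and $\nu$ is odd.

(b) As M\"obius maps, $g_0$ and $g_1$ have orders 4 and 2. Hence $g_\infty$ is
not the identity; its multiplier is $\exp(\pm i\pi\nu/2)$. An orbit of one point
is covered by (a). A map exchanging two points is an involution. So on an orbit
of two points $g_0$ acts trivially, $g_1$ and $g_\infty$ do not, and $g_\infty$
has order 2. Finally, of $A_4$, $S_4$ and $A_5$ only $S_4$ has an element of
order 4, and in it $g_\infty$ has order 2, 3 or 4.

(c) Let first $e=0$. If $\rho+\gamma=0$, then $\nu=1$. Otherwise \eqref{log}
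shows that the finite orbit is a single line, and (a) applies.

Now suppose that there is a finite orbit for infinitely many $e$. We show that
there is one for $e=0$. Discarding two values of $e$, we may assume that $zP$
has three simple roots, so that $G$ is generated by matrices with eigenvalues
$1,-1$. Take an orbit whose size divides 12, and a product $\Pi$ of twelve
non-zero solutions in which each line of this orbit is represented equally
often. Every generator multiplies $\Pi$ by a constant, necessarily $\pm1$. So
$\Pi^2$ is single-valued, and the exponents show that
\begin{equation}\label{laurent}
 \Pi^2=\sum_{-12\le j\le6|\nu|}c_jz^j .
\end{equation}

The forms of degree 24 in two independent solutions of $s''=ps'+qs$ are exactly
the solutions of a monic equation of order 25, the symmetric power (see e.g.\
\cite{SU}). Its coefficients are universal polynomials in $p$, $q$ and their
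derivatives, so in our case they are polynomials in $e$, $z$ and $1/(zP)$.
Substitute \eqref{laurent} into it and clear the denominators. The result is a
homogeneous linear system for the $c_j$, with a matrix polynomial in $e$. It has
a non-zero solution for infinitely many $e$. This is a condition of vanishing of
minors, so it holds for $e=0$ too. For $e=0$, therefore, some product of 24
non-zero solutions is single-valued, and $G$ permutes their lines.
\end{proof}

\section{Analysis of the minimal coupling}
\label{sec:min}

\subsection{$\Lambda=0$ case}
\label{sec:min0}

Here $\rho=0$ and $\gamma\ne0$. Suppose that $(k,E)\neq(0,0)$ and that the level
carries a non-constant rational integral, so that \eqref{reduced} has a rational
integral $F$. Its lowest-order part in $(s,w)$, with coefficients in $\C(z)$, is
an integral of the linearised system. As in Lemma~\ref{lem:lead}, after
subtracting a constant from $F$ we may assume that this part depends on $(s,w)$.
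Its zeros and poles are invariant under the linearised flow. They provide a
solution $s\neq0$ of \eqref{nve} for which $\delta s/s$ is algebraic in $x$.

The function $y=xs$ satisfies $\ddot y=-(\kappa+\gamma x^2)y$. So $r=\dot y/y$
is an algebraic solution of
\begin{equation}\label{riccati}
 \dot r+r^2=-\kappa-\gamma x^2 .
\end{equation}
In the spirit of \cite{Kovacic}, we count the residues of $r\,\ud t=\ud y/y$ on
the compact Riemann surface of the functions $x$, $\dot x$, $r$.

At a point where $x$ is finite and which is not an equilibrium, $y$ is
holomorphic in $t$, so the residue is non-negative. The only equilibrium is
$x=0$, for $e=0$. Since $r$ has finitely many branches, $s$ is there a multiple
of the first solution in \eqref{log}. Then $y$ vanishes and the residue is
positive.

At $x=\infty$ we have $\dot x=O(x)$, so $\dot g=O(g)$ for every algebraic
function $g$. Hence \eqref{riccati} gives $r=cx+r_1$, with $c^2=-\gamma$ and
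$r_1=o(x)$, and then
\[
 2cxr_1\,(1+o(1))=-c\dot x-\kappa .
\]
Either $\kappa=0$ or $\dot x\to\infty$, so $r_1\sim-\dot x/(2x)$. The form
$x\,\ud t$ is exact: it equals $-\ud\dot x/\kappa$ if $\kappa\ne0$, and $\dot x$
is constant if $\kappa=0$. The residue of $r\,\ud t$ is therefore that of
$-\ud x/(2x)$, which is positive.

The sum of all residues is thus positive, which is impossible.

\subsection{$\Lambda\ne0$ case}
\label{sec:min1}

By \eqref{mindata} we have $\nu^2=9-4m^2/\Lambda$, and Lemmas~\ref{lem:lead}
and~\ref{lem:lin} apply directly. If $k=0$, integrability on a level $E\ne0$
implies $\nu\in\cN$. If $k\ne0$, integrability on the zero level, or on
infinitely many levels, implies that $\nu$ is odd.

\section{Analysis of the conformal coupling}
\label{sec:conf}

\subsection{The integrable families}
\label{sec:known}

Table~\ref{tab} lists the known families \cite{GDR,HV}, up to the exchange of
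$\Lambda$ and $\lambda$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
family & $k$ & parameters & $(A,B)$\\ \hline
(1) & any & $\Lambda=\lambda$, \ $m^2=-3\lambda$ & $(\frac13,\frac13)$\\
(2) & any & $\Lambda=\lambda$, \ $m^2=-\lambda$ & $(1,1)$\\
(3) & $0$ & $\Lambda=16\lambda$, \ $m^2=-6\lambda$ & $(\frac83,\frac16)$\\
(4) & $0$ & $\Lambda=8\lambda$, \ $m^2=-3\lambda$ & $(\frac83,\frac13)$\\ \hline
\end{tabular}
\caption{Integrable families of the system \eqref{Hconf}}
\label{tab}
\end{table}

With $L=x\dot y-y\dot x$ and $Q=\frac16y^2(2x^2+y^2)$, their integrals are
\begin{align*}
 I_1&=\dot x\dot y+kxy+\tfrac13xy(x^2+y^2), & I_2&=L,\\
 I_3&=L\dot y-xQ, & I_4&=3R^2+S^2,
\end{align*}
where $R=\dot y^2+Q$ and $S=y(y\dot x-2x\dot y)$. This is checked by
differentiation; in the last case $\dot R=\frac23xS$ and $\dot S=-2xR$. None of
them is constant on a level. Indeed, for generic fixed $(x,y)$ the velocities
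fill a conic $\dot x^2+\dot y^2=\mathrm{const}$. Each $I_j$ is unbounded on it,
because its part of highest degree in the velocities does not vanish for
$\dot y=i\dot x$.

In the rest of this section we assume that
\begin{itemize}
\item either $k=0$ and the system is integrable on one level $E\ne0$,
\item or $k\ne0$ and it is integrable on the zero level or on infinitely many
levels,
\end{itemize}
and we show that its parameters are in the table.

\subsection{$A=1$ or $B=1$ case}
\label{sec:A1}

Let $A=1$. On the $x$-axis we then have $\rho=1$ and $\gamma=0$. By our
assumption we can choose an integrable level on which either $e=0\ne\kappa$, or
$P$ has four simple roots in $x$. Place a pole of $x(t)$ at $t=0$, so that
$x^2\sim-2/t^2$, and take the base point close to it. The solutions of
\eqref{nve} are
\[
 s=\alpha+\beta\tau,\qquad \tau=\int_0^t\frac{\ud t}{x^2}\sim-\frac{t^3}{6},
\]
and we use $(\alpha,\beta)$ as linear coordinates on the plane of initial data.

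The group $G$ fixes the solution $s=1$, and contains a unipotent element
different from the identity. For $e=0$ this follows from \eqref{log}. In the
other case it is enough that $\tau$ has a non-zero period on the elliptic curve
\eqref{curve}. If it had none, it would be a meromorphic function whose only
poles are simple ones at the two zeros of $x$, and it could not have a triple
zero. Hence the only finite orbit of $G$ is the line $\beta=0$, and in
Lemma~\ref{lem:lead} we have $f=\mathrm{const}\cdot\beta^d$ with $d\ne0$.

Let $h$ be the holonomy along a small circle around $t=0$. Its linear part is
the identity, and it is odd because of the symmetry $y\mapsto-y$. So
$h=\mathrm{id}+Z+\cdots$ with $Z$ cubic, and Lemma~\ref{lem:lead}(ii) says that
the component $Z_\beta$ vanishes. On the other hand, $L=x^2\dot s$ has linear
part $\beta$, and the equations of motion give $\dot L=(1-B)x^4s^3$. Taking the
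cubic terms of $L\circ h-L$ we find
\[
 Z_\beta=(1-B)\oint x^4(\alpha+\beta\tau)^3\,\ud t .
\]
Since $3x^4\tau\sim-2/t$, the coefficient of $\alpha^2\beta$ is $-4\pi i(1-B)$.
Thus $B=1$, which is family (2). The case $B=1$ is symmetric.

\subsection{Relation between the three lines}

From now on $A\ne1$ and $B\neq1$. Define
\[
 u_1=\frac{A}{1-A},\qquad u_2=\frac{B}{1-B},\qquad
 u_3=\frac{AB-1}{2(1-A)(1-B)} .
\]
Then
\begin{equation}\label{relation}
 u_1+u_2+2u_3=-1,\qquad u_1\ne-1,\qquad u_2\neq-1 .
\end{equation}
By \eqref{axes} and \eqref{third} we have $u_j=\rho_j/\gamma_j$. So
Lemmas~\ref{lem:lead} and~\ref{lem:lin} give
\[
 u_j=u(\nu_j),\qquad u(\nu):=\frac{8}{\nu^2-9},\qquad
 \nu_j\in(\cN\setminus\{3\})\cup\{\infty\},
\]
and for $k\ne0$ every finite $\nu_j$ is odd. The degenerate cases are included
in this statement. If $\rho_j=0$, then $u_j=0=u(\infty)$. If $A+B=2$, the third
line is missing, but $u_3=\frac12=u(5)$.

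The possible negative values are
\[
 u(1)=-1,\qquad u(\tfrac43)=-\tfrac{72}{65},\qquad u(2)=-\tfrac85,\qquad
 u(\tfrac83)=-\tfrac{72}{17},
\]
and all other values lie in $[0,\frac12]$.

If $u_1,u_2\ge0$, then \eqref{relation} gives $-1\le u_3\le-\frac12$. Hence
$u_3=-1$ and $u_1=u_2=\frac12$, which is family (1). Otherwise we may assume
that $u_1<0$, and then $\nu_1\in\{\frac43,2,\frac83\}$. None of these numbers is
an odd integer, so the proof for $k\ne0$ is complete.

\subsection{$k=0$ case}

In the three remaining cases $u_2+2u_3=-1-u_1$ is positive, which forces
$u_2,u_3\in[0,\frac12]$. This excludes $\nu_1=\frac83$, for which the sum would
be $\frac{55}{17}>\frac32$.

\subsubsection{$\nu_1=4/3$}

We show that the equation
\[
 u_2+2u_3=\tfrac{7}{65}
\]
has no admissible solution. Call $\nu$ fractional if $\nu=\infty$, or if
$\nu=4j/3$ with $3\nmid j$. Then $u(\nu)$ is $0$ or $72/(16j^2-81)$, so it
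vanishes modulo 3 and modulo 8. For an integer $\nu$ prime to 3 we have
$u(\nu)\equiv-1\pmod 3$, while for $3\mid\nu$ the denominator of $u(\nu)$ is
divisible by 3. As $\frac7{65}\equiv-1\pmod3$, only two possibilities remain.

\begin{enumerate}
\item Both $\nu_2$ and $\nu_3$ are multiples of 3. From
\[
 u(16)<\tfrac7{195}\le\max(u_2,u_3)\le\tfrac7{65}<u(9)
\]
and $12\notin\cN$ we see that one of them is 15. Since $u(15)=\frac1{27}$, either
$u_3=\frac{62}{1755}$ or $u_2=\frac{59}{1755}$. For neither value is $8/u$ an
integer.

\item $\nu_2$ is an integer and $\nu_3$ is fractional. Then
$u_2\equiv\frac7{65}\equiv-1\pmod8$, so $\nu_2^2=9+8/u_2\equiv1\pmod{64}$. As
$\nu_2>3$, this gives $\nu_2\ge31$ and $0<u_2\le\frac1{119}$. Therefore
\[
 u(\tfrac{40}3)<\tfrac12\big(\tfrac7{65}-\tfrac1{119}\big)\le u_3
 <\tfrac7{130}<u(12).
\]
But no multiple of $\frac43$ lies strictly between $12$ and $\frac{40}3$.
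\end{enumerate}

\subsubsection{$\nu_1=2$}

Now $A=\frac83$. We examine the orbits close to the $x$-axis for large $x$. Put
\[
 b=\frac BA,\qquad v=\frac{\ud y}{\ud x}=s+w,\qquad \zeta=\frac{4e}{Ax^4}.
\]
Since $\ud v/\ud x=(vV_x-V_y)/\dot x^2$ and $\dot x^2(1+v^2)=2(e-V)$, we have
\begin{equation}\label{infty}
 \delta s=v-s,\qquad
 \delta v=2(1+v^2)\,
 \frac{\frac38s+bs^3-v(1+\frac38s^2)}{1+\frac34s^2+bs^4-\zeta},\qquad
 \delta\zeta=-4\zeta .
\end{equation}
This vector field is holomorphic at the origin and vanishes there. Its
eigenvalues are $-\frac12$, $-\frac52$ and $-4$, and the first belongs to the
direction $v=s/2$, $\zeta=0$.

We use the Poincar\'e-Dulac theorem \cite[Ch.~5]{Arnold}: if the convex hull of
the eigenvalues $\mu_i$ does not contain zero, then in suitable holomorphic
coordinates the linear part is in Jordan form, and the $i$-th component of the
field contains only those non-linear monomials whose exponents $l_j$ satisfy
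$\mu_i=\sum l_j\mu_j$. For \eqref{infty}, the first two of these coordinates obey
\[
 \delta\alpha=-\tfrac12\alpha,\qquad \delta\beta=-\tfrac52\beta+c\,\alpha^5,
\]
with a constant $c$. These equations have no non-zero solution in power series
of $\zeta$ alone, so $\alpha$ and $\beta$ vanish on the invariant axis $s=v=0$.
They are therefore centred coordinates on each plane $\zeta=\mathrm{const}$ near
the origin.

When $x$ goes twice around a large circle, the holonomy is
\[
 (\alpha,\beta)\longmapsto(\alpha,\ \beta+4\pi i\,c\,\alpha^5).
\]
If $c\ne0$, then by Lemma~\ref{lem:lead}(ii) the function $f$ depends on
$\alpha$ only. The line $\alpha=0$ is then invariant under $G$, which
contradicts Lemma~\ref{lem:lin}(a), as $\nu_1$ is even.

So $c=0$, and $\beta=\zeta=0$ is a smooth invariant curve of \eqref{infty}. It
is a graph $v=\frac12s+v_2s^2+v_3s^3+\cdots$, and its invariance means that
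\[
 (v-s)\frac{\ud v}{\ud s}\,\big(1+\tfrac34s^2+bs^4\big)
 =2(1+v^2)\big(\tfrac38s+bs^3-v(1+\tfrac38s^2)\big).
\]
The coefficients of $s^2$ and $s^4$ give $v_2=v_4=0$. Those of $s^3$ and $s^5$
give
\begin{align*}
 -v_3-\tfrac3{16}&=2b-2v_3-\tfrac7{16},\\
 3v_3^2-\tfrac34v_3-\tfrac14b-2v_5&=-\tfrac32v_3+\tfrac12b-\tfrac3{32}-2v_5 .
\end{align*}
The first equation says that $v_3=2b-\frac14$. In the second $v_5$ cancels, and
what is left is
\[
 12\big(b-\tfrac1{16}\big)\big(b-\tfrac18\big)=0 .
\]
Thus $B=\frac16$ or $B=\frac13$, and these are families (3) and (4).

\section{Conclusions}
\label{sec:concl}

We collect what has been proved, recalling that $m\ne0$. For the minimally
coupled field \eqref{Hmin}, Sections~\ref{sec:min0} and~\ref{sec:min1} give the
following two statements.

\begin{theorem}\label{thm:1}
If $\Lambda=0$ and the level $H=E$ carries a non-constant rational first
integral, then $E=k=0$.
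\end{theorem}

\begin{theorem}\label{thm:2}
Let $\Lambda\ne0$.
\begin{enumerate}
\item If $k\ne0$ and the system is integrable on the zero level, or on
infinitely many levels, then $9-4m^2/\Lambda$ is the square of an odd integer.
\item If $k=0$ and the system is integrable on some level $E\ne0$, then
$9-4m^2/\Lambda=\nu^2$ with $\nu\in(\N\cup\frac43\N)\setminus4\N$.
\end{enumerate}
\end{theorem}

For the conformally coupled field \eqref{Hconf}, Section~\ref{sec:conf} gives
the classification. The families are those of Table~\ref{tab}, up to the
exchange of $\Lambda$ and $\lambda$.

\begin{theorem}\label{thm:3}
Each of the four families has a polynomial first integral which is non-constant
on every energy level. Conversely:
\begin{enumerate}
\item If $k=0$ and the parameters lie outside families {\rm(1)--(4)}, then no
level $E\ne0$ carries a non-constant meromorphic first integral.
\item If $k\ne0$ and the parameters lie outside families {\rm(1)} and {\rm(2)},
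then at most finitely many levels carry such an integral, and the zero level is
not one of them.
\end{enumerate}
In particular, outside these families there is no meromorphic first integral on
$\C^4$ independent of $H$.
\end{theorem}

Theorem~\ref{thm:1} is Theorem~4 of \cite{MPSS}, where it is also proved for
rational integrals. Theorem~\ref{thm:2} contains Theorems~5 and~6 of that paper,
and leaves fewer exceptional values at generic energy. Theorem~\ref{thm:3}
contains its Theorems~7 and~8. For $k\ne0$ it replaces rational integrals by
meromorphic ones at generic energy. It also removes the infinite series with
$\Lambda=-m^2$ or $\lambda=-m^2$ which was left undecided there at zero energy.

As in \cite{MPSS}, the conditions of Theorem~\ref{thm:2} are only necessary, and
no obstruction is obtained for $E=k=0$. We have not determined whether the
finite set of levels allowed by the second part of Theorem~\ref{thm:3} can be
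non-empty.

\begin{thebibliography}{99}

\bibitem{MPSS} A.~J. Maciejewski, M.~Przybylska, T.~Stachowiak and
M.~Szyd{\l}owski, Global integrability of cosmological scalar fields,
\emph{J. Phys. A} \textbf{41} (2008) 465101; arXiv:0803.2318.

\bibitem{GDR} B.~Grammaticos, B.~Dorizzi and A.~Ramani, Integrability of
Hamiltonians with third- and fourth-degree polynomial potentials,
\emph{J. Math. Phys.} \textbf{24} (1983) 2289--2295.

\bibitem{HV} A.~Helmi and H.~Vucetich, Non-integrability and chaos in classical
cosmology, \emph{Phys. Lett. A} \textbf{230} (1997) 153; arXiv:gr-qc/9705009.

\bibitem{Morales} J.~J. Morales-Ruiz, \emph{Differential Galois Theory and
Non-Integrability of Hamiltonian Systems}, Birkh\"auser, Basel, 1999.

\bibitem{MP} A.~J. Maciejewski and M.~Przybylska, Darboux points and
integrability of Hamiltonian systems with homogeneous polynomial potential,
\emph{J. Math. Phys.} \textbf{46} (2005) 062901.

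\bibitem{BW} D.~Boucher and J.-A. Weil, About the non-integrability in the
Friedmann-Robertson-Walker cosmological model, \emph{Braz. J. Phys.}
\textbf{37} (2007) 398--405.

\bibitem{CSS} L.~A.~A. Coelho, J.~E.~F. Skea and T.~J. Stuchi, On the
integrability of Friedmann-Robertson-Walker models with conformally coupled
massive scalar fields, \emph{J. Phys. A} \textbf{41} (2008) 075401.

\bibitem{LMV} J.~Llibre, A.~Mahdi and C.~Valls, Analytic integrability of
Hamiltonian systems with a homogeneous polynomial potential of degree 4,
\emph{J. Math. Phys.} \textbf{52} (2011) 012702.

\bibitem{Combot} T.~Combot, Meromorphically integrable homogeneous potentials
with multiple Darboux points, arXiv:1301.6621.

\bibitem{Simon} S.~Simon, Conditions and evidence for non-integrability in the
Friedmann-Robertson-Walker Hamiltonian, arXiv:1309.2754.

\bibitem{Butler} L.~T. Butler, Horseshoes and invariant tori in cosmological
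models with a coupled field and non-zero curvature, arXiv:2005.03740.

\bibitem{Ziglin} S.~L. Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, II, \emph{Funct. Anal. Appl.}
\textbf{16} (1982) 181--189; \textbf{17} (1983) 6--17.

\bibitem{Yoshida} H.~Yoshida, A criterion for the non-existence of an additional
integral in Hamiltonian systems with a homogeneous potential,
\emph{Physica D} \textbf{29} (1987) 128--142.

\bibitem{MRS} J.~J. Morales-Ruiz, J.-P. Ramis and C.~Sim\'o, Integrability of
Hamiltonian systems and differential Galois groups of higher variational
equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007) 845--884.

\bibitem{SU} M.~F. Singer and F.~Ulmer, Galois groups of second and third order
linear differential equations, \emph{J. Symbolic Comput.} \textbf{16} (1993)
9--36.

\bibitem{Kovacic} J.~J. Kovacic, An algorithm for solving second order linear
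homogeneous differential equations, \emph{J. Symbolic Comput.} \textbf{2}
(1986) 3--43.

\bibitem{Arnold} V.~I. Arnold, \emph{Geometrical Methods in the Theory of
Ordinary Differential Equations}, 2nd ed., Springer, New York, 1988.

\end{thebibliography}

\end{document}
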